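\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\La{\Lambda}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\fA{\mathfrak{A}}
\def\tPi{\tilde{\Pi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Hamiltonian structures of the pentagram map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by the $R$-matrix method that the pentagram map on twisted $n$-gons is tri-Hamiltonian for even $n\geq6$, and that a pencil of these structures restricts to closed polygons. For odd $n\geq5$ we prove that it has no non-trivial second rational Hamiltonian structure.
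\end{abstract}
\maketitle

\section{Introduction}

The pentagram map $T$ is a discrete integrable system on polygons in the projective plane. It was defined by Schwartz \cite{S92}, who later found its first integrals \cite{S08}. Ovsienko, Schwartz and Tabachnikov \cite{OST10,OST13} constructed an invariant Poisson tensor $P$ on the space $\cP_n$ of twisted $n$-gons and proved Liouville integrability. Algebraic integrability is due to Soloviev \cite{Sol} and Weinreich \cite{W}.

The first of the open problems listed in \cite{OST09} asks for a second $T$-invariant Poisson bracket compatible with $P$, so that bi-Hamiltonian techniques could be applied to $T$. The bracket $P$ has since been explained through cluster algebras and networks \cite{Gl,GSTV}, the Krichever--Phong formula \cite{Sol} and Poisson--Lie groups \cite{Iz}, but as far as we know the problem has remained open. We also know of no invariant Poisson structure generating the pentagram flows on the space $\cC_n$ of closed $n$-gons. Integrability on $\cC_n$ is proved in \cite{OST13,Sol} without one, and an invariant symplectic form was found in \cite{S21} for centrally symmetric octagons.

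Here we solve the problem for rational brackets. The answer depends on the parity of $n$.

For even $n\geq6$ there are three compatible invariant Poisson tensors $P_1$, $P_2=P$, $P_3$, and the integrals of Schwartz form two Lenard--Magri chains (Theorem \ref{t:tri}). The pencil spanned by $P_2-P_1$ and $P_3-P_2$ restricts to $\cC_n$ (Theorem \ref{t:closed}).

For $n=5$ and $n\geq7$ we determine all invariant rational bivectors (Theorem \ref{t:class}). Up to exterior products of the known symmetries, they are spanned over the field of first integrals by $P_1,P_2,P_3$ if $n$ is even, and by $P$ alone if $n$ is odd. In the odd case, therefore, no second bracket generates the commuting flows by recursion (Corollary \ref{c:odd}).

The construction rests on the idea used by Carlet \cite{C} for the two-dimensional Toda hierarchy. He splits the algebra of \emph{pairs} of difference operators into the diagonal and a complement, takes the linear, quadratic and cubic brackets \cite{STS,OR,LP} of the resulting $R$-matrix, and reduces all three. Our pair consists of the two expansions of a single rational operator attached to the even vertices of the polygon.

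Rational reductions of the two-dimensional Toda hierarchy were studied in \cite{BCRR}, and bi-Hamiltonian structures for those of type $(n,1)$ in \cite{QZ}. The description of $T$ as a refactorization of difference operators, and of $P$ as a quadratic $R$-matrix bracket, is due to Izosimov \cite{Iz}. Families of brackets that differ by a polynomial in the spectral parameter are known for other $R$-matrix systems \cite{HH}. Our classification uses the cubic condition of Donagi and Markman \cite{DM}.

Section 2 collects the known facts about $T$. Section 3 introduces the $R$-matrix, and Section 4 reduces its brackets to rational operators. In Section 5 we prove that Darboux transformations preserve them. Sections 6 and 7 treat twisted and closed polygons for even $n$. Section 8 contains the classification, and Section 9 some remaining questions.

\section{The pentagram map}

We work over $\C$ and put $m=\lfloor n/2\rfloor$, $\ell=\lfloor (n-1)/2\rfloor$. A twisted $n$-gon is a sequence of points of $\mathbb{P}^2$ with lifts $V_i\in\C^3$ such that $V_{i+n}=MV_i$ for some $M\in GL_3$. It is closed if $M$ is scalar. We assume that any four consecutive points are in general position, so that
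\begin{equation}\label{rel}
a_iV_i+b_iV_{i+1}+c_iV_{i+2}+d_iV_{i+3}=0
\end{equation}
with non-zero $n$-periodic coefficients. The space $\cP_n$ of projective classes is the space of such relations, up to rescaling of the vectors and of the relations. It has the corner coordinates \cite{S08,OST10}
\begin{equation}\label{corner}
x_{i+2}=\frac{c_ia_{i+1}}{b_ib_{i+1}},\qquad y_{i+2}=\frac{d_ib_{i+1}}{c_ic_{i+1}},\qquad i\in\Z/n .
\end{equation}
The closed polygons form a subvariety $\cC_n$ of dimension $2n-8$.

The map $T$ intersects consecutive short diagonals. Up to a shift of the labels it is given by $V_i'=a_iV_i+c_iV_{i+2}$, and in coordinates by
\begin{equation}\label{T}
T^*x_i=x_i\frac{1-x_{i-1}y_{i-1}}{1-x_{i+1}y_{i+1}},\qquad
T^*y_i=y_{i+1}\frac{1-x_{i+2}y_{i+2}}{1-x_iy_i}.
\end{equation}
It commutes with the scaling $\theta_s(x,y)=(sx,s^{-1}y)$, whose generator we denote by $Z$. The non-zero brackets of the tensor $P$ are
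\begin{equation}\label{OST}
\{x_i,x_{i+1}\}=-x_ix_{i+1},\qquad \{y_i,y_{i+1}\}=y_iy_{i+1}.
\end{equation}

\begin{prop}[\cite{S08,OST10,OST13}]\label{p:known}
(1) There are algebraically independent $T$-invariant polynomials $O_k,E_k$, $k=1,\dots,m,n$, of weights $k$ and $-k$ under $\theta_s$, called the monodromy invariants. Set $O_0=E_0=1$ and
\[
\hat O_k=O_kO_n^{-2/3}E_n^{-1/3},\qquad \hat E_k=E_kO_n^{-1/3}E_n^{-2/3}\qquad(0\leq k\leq m).
\]
For $M$ normalized in $SL_3$, the traces of $M^{\pm1}$ are $\sum_k\hat O_k$ and $\sum_k\hat E_k$.

(2) The tensor $P$ is $T$-invariant and the monodromy invariants are in involution. The Hamiltonian vector fields $X_1,\dots,X_{2\ell}$ of $O_k,E_k$, $1\leq k\leq\ell$, are generically independent. The other monodromy invariants are Casimirs.

(3) For even $n\geq8$, the generic level sets of the monodromy invariants in $\cC_n$ have dimension $n-5$, and at a generic point of $\cC_n$ the $X_i$ span a space of dimension $n-5$.
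\end{prop}

We set $\hat O_k=\hat E_k=0$ for $k<0$ and $k>m$. After a rescaling of the eigenvalue, the characteristic equation of the monodromy of $\theta_s(x,y)$ becomes $F(s,w)=0$, where
\begin{equation}\label{F}
F=1-w\sum_{k=0}^mO_ks^k+O_nw^2\sum_{k=0}^mE_ks^{n-k}-O_n^2E_ns^nw^3 .
\end{equation}
The smooth projective model $\Gamma$ of this curve has genus $2\ell$ for generic polygons.

\begin{prop}[{\cite[Theorems A, B]{Sol}, \cite[Theorem 1.4]{W}}]\label{p:aci}
The space $\cP_n$ is birational to a family of Jacobians of the curves $\Gamma$ (with no origin chosen), over a base $\cB$ which is generically finite over the space of monodromy invariants. The map $T^2$ acts on the fibres by translations.
\end{prop}

By a \emph{first integral} we mean a $T$-invariant rational function. Any combination of the bivectors $X_i\wedge Z$ and $X_i\wedge X_j$, with first integrals as coefficients, is $T$-invariant. We call such bivectors \emph{trivial}. Some of them, such as $X_1\wedge X_2$, are Poisson and compatible with $P$, and so is the product of $P$ with a Casimir. The problem of \cite{OST09} thus concerns bivectors that are not multiples of $P$ modulo trivial ones.

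\section{Algebras of difference operators and $R$-matrix}

In Sections 3--7 we assume that $n=2m\geq6$. Let $\La$ be the shift $(\La\psi)(j)=\psi(j+1)$, and consider series $X=\sum_kX_k\La^k$ with $m$-periodic coefficients. Those with order bounded above form an algebra $\cA^+$, those with order bounded below an algebra $\cA^-$, and we put $\cA^0=\cA^+\cap\cA^-$.

Acting on the sequences with $\psi(j+m)=w\psi(j)$, an operator $X$ becomes an $m\times m$ matrix $X(w)$. This identifies $\cA^0$, $\cA^+$, $\cA^-$ with the matrices over $\C[w^{\pm1}]$, $\C((w^{-1}))$, $\C((w))$. The trace $\Tr X=\sum_{j\in\Z/m}X_0(j)$ is the constant term of $\tr X(w)$.

On $\fA=\cA^+\oplus\cA^-$ we use the invariant inner product
\[
\langle (X,\bar X),(Y,\bar Y)\rangle=\Tr XY-\Tr\bar X\bar Y .
\]
A \emph{rational operator} is a matrix over $\C(w)$. We regard it as an element of $\fA$ through its expansions at $w=\infty$ and $w=0$. In particular $\cA^0$ is embedded diagonally. For rational operators the residue theorem gives
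\begin{equation}\label{res}
\langle X,Y\rangle=\sum_{w\in\C^*}\Res\,\tr\big(X(w)Y(w)\big)\frac{dw}{w}.
\end{equation}

The pairs $(X,\bar X)$ with $X=X_{\leq0}$, $\bar X=\bar X_{\geq0}$ and $X_0+\bar X_0=0$ form a Lie subalgebra complementary to $\cA^0$. The projection onto $\cA^0$ is
\[
\Pi(X,\bar X)=X_{>0}+\bar X_{<0}+\tfrac12(X_0+\bar X_0).
\]
Put $\tPi=1-\Pi$ and $R=\Pi-\tPi$. Since $R$ comes from a splitting, it satisfies the modified Yang--Baxter equation. Since both subalgebras are isotropic, it is skew-symmetric.

This is the $R$-matrix of \cite{C}, except that the terms of order zero are divided symmetrically. We have also reversed the sign of the second trace, as one does for the double of a Lie bialgebra. With this sign all three brackets will preserve rational operators.

For a polynomial $q(s)=q_1+q_2s+q_3s^2$ and a point $L\in\fA$, let
\[
QX=q_1X+\tfrac12q_2(LX+XL)+q_3LXL
\]
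and define $P_q=q_1P_1+q_2P_2+q_3P_3$ by
\begin{equation}\label{Pq}
P_qX=[\Pi QX,L]+Q\Pi[L,X]=-[\tPi QX,L]-Q\tPi[L,X].
\end{equation}
The two expressions agree because $[QX,L]=Q[X,L]$. The tensors $P_1,P_2,P_3$ are the linear, quadratic and cubic tensors of $R$.

\begin{prop}[\cite{OR,LP}]\label{p:OR}
For a skew-symmetric solution of the modified Yang--Baxter equation on an associative algebra with a non-degenerate trace form, the linear, quadratic and cubic tensors are Poisson and compatible. Thus $\{f_1,f_2\}_q=\langle df_1,P_qdf_2\rangle$ is a Poisson bracket for every $q$.
\end{prop}

The quadratic tensor is the Sklyanin tensor \cite{STS}
\begin{equation}\label{Skl}
P_2X=\Pi(LX)L-L\Pi(XL).
\end{equation}
One sees from this form that multiplication is a Poisson map for $P_2$ and that inversion is anti-Poisson.

\section{Reduction to rational operators}

Let $\cR$ be the set of rational operators $L$ with the following two properties. First, $L$ has exactly two poles $w_1,w_2$ in $\C^*$, both simple, with residues $r_1,r_2$ of rank one. Second, its expansions have the form
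\begin{equation}\label{exp}
u_1\La+u_0+u_{-1}\La^{-1}+\dots,\qquad \bar u_1\La+\bar u_2\La^2+\dots
\end{equation}
with $u_1,\bar u_1$ nowhere zero.

The principal parts in $\C^*$ determine a rational operator up to an element of $\cA^0$, and the bounds on the orders in \eqref{exp} fix this element up to a term of order one. Hence $(w_1,r_1,w_2,r_2,u_1)$ are local coordinates on $\cR$, and $\dim\cR=5m$. The tangent space consists of the rational operators which obey the same bounds and whose only principal parts in $\C^*$ are of the form
\begin{equation}\label{tan}
\frac{c\,r_a}{(w-w_a)^2}+\frac{Ur_a+r_aU'}{w-w_a},\qquad a=1,2,
\end{equation}
with $c$ a scalar and $U,U'$ matrices.

The group $\cG$ of nowhere zero periodic functions $h$ acts on $\fA$ by the automorphisms $\La\mapsto h\La$. It preserves the inner product, $\Pi$ and $\cR$. The subgroup $\cG_0=\{\prod_jh(j)=1\}$ consists of the conjugations by periodic functions. Since $\cG$ acts simply transitively on the coefficient $u_1$, we have
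\[
\cM:=\cR/\cG\cong\{L\in\cR: u_1=1\},\qquad \hat\cM:=\cR/\cG_0\cong\cM\times\C^*,
\]
and $\dim\cM=4m$.

\begin{thm}\label{t:red}
The tensors $P_q$ induce Poisson tensors on $\hat\cM$ and on $\cM$, depending linearly on $q$. The Hamiltonian vector field of a function is the projection of $P_qX$, where $X\in\fA$ is any element representing its differential on $T_L\cR$.
\end{thm}

\begin{proof}
Suppose that $X$ annihilates the tangent space to the $\cG_0$-orbit of $L\in\cR$. We claim that $P_qX\in T_L\cR$.

The assumption says that the two components of $[L,X]$ have the same term of order zero. So the components of $\tPi[L,X]$ contain only orders $\leq-1$ and $\geq1$ respectively. By the second expression in \eqref{Pq}, the components of $P_qX$ contain only orders $\leq1$ and $\geq1$. By the first expression,
\[
P_qX=W_0+W_1L+LW_2+LW_3L\qquad\text{with } W_i\in\cA^0 .
\]
This is a rational operator. Its principal parts have the form \eqref{tan}, because $r_aW_3(w)r_a$ is a scalar multiple of $r_a$. The claim follows.

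The coefficients of $L$ in the gauge $u_1=1$, together with $\prod_ju_1(j)$, are $\cG_0$-invariant functions on the part of $\fA$ where $u_1$ is nowhere zero. Local coordinates on $\hat\cM$ can be chosen among them. The bracket of two invariant functions is invariant. By the claim and skew-symmetry, its value at $L\in\cR$ depends only on the restrictions of the two differentials to $T_L\cR$. So the bracket descends to $\hat\cM$ and inherits the Jacobi identity from Proposition \ref{p:OR}. Finally, the $\cG$-invariant functions form a Poisson subalgebra.
\end{proof}

\section{Darboux transformations}

We call $(s,w_0)$ a \emph{regular point} of $L\in\cR$ if $w_0\in\C^*$ is not a pole and $s=\lambda(w_0)$, where $\lambda(w)$ is an eigenvalue of $L(w)$ which is simple at $w_0$ and satisfies $\lambda'(w_0)\neq0$. For fixed $s$ the number $w_0$ is then locally a function on $\hat\cM$. Let $\Omega$ be the spectral projector of $L(w_0)$ for the eigenvalue $s$, and put
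\begin{equation}\label{K}
K=\tPi\Big(\frac{\Omega}{\lambda'(w_0)(w-w_0)}\Big).
\end{equation}

\begin{lemma}\label{l:ham}
At a regular point, $P_q\,d\log w_0=q(s)[K,L]$.
\end{lemma}

\begin{proof}
Variation of $\lambda(w_0)=s$ gives $\delta\log w_0=-\tr(\Omega\,\delta L(w_0))/(w_0\lambda'(w_0))$. By \eqref{res} this covector is represented by
\[
X=-\frac{p(w)}{p(w_0)}\,\frac{\Omega}{\lambda'(w_0)(w-w_0)},\qquad p(w)=(w-w_1)^2(w-w_2)^2 .
\]
The operator $[L,X]$ has no poles in $\C^*$, so $\tPi[L,X]=0$. The only pole of $QX$ in $\C^*$ is a simple one at $w_0$, with residue $-q(s)\Omega/\lambda'(w_0)$. So $\tPi QX=-q(s)K$, and \eqref{Pq} gives the result.
\end{proof}

For a periodic function $\rho$ let $C=1-\rho\La^{-1}$. Then $\det C(w)=1-w_0/w$ with $w_0=\prod_j\rho(j)$. If $w_0\neq0$, the kernel of $C(w_0)$ is spanned by a nowhere zero sequence $\psi$ with $\psi(j)=\rho(j)\psi(j-1)$.

Let $\cX$ be the set of triples $(L,s,\rho)$ with $L\in\cR$ such that $w_0\in\C^*$ is not a pole of $L$, is a simple zero of $\det(L(w)-s)$, and satisfies $L(w_0)\psi=s\psi$. On $\cX$, $\rho$ is locally a holomorphic function of $(L,s)$. On the other hand, the equation $L(w_0)\psi=s\psi$ expresses $u_1$ rationally through $(w_1,r_1,w_2,r_2,s,\rho)$. Hence $\cX$ is smooth and irreducible.

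The \emph{Darboux transformation} is
\[
\Phi_s(L)=CLC^{-1}=s+C(L-s)C^{-1}.
\]
It has no pole at $w_0$, because $L(w_0)-s$ kills the residue of $C^{-1}$. So $\Phi_s(L)\in\cR$. For fixed $s$, each branch of $\Phi_s$ induces local maps of $\hat\cM$ and of $\cM$.

One branch will be distinguished. For small $\rho$ the equation $L\psi=s\psi$ reads
\[
s=\sum_{k\geq1}\bar u_k(j)\rho(j+1)\cdots\rho(j+k),
\]
and by the implicit function theorem it has a unique small solution
\begin{equation}\label{small}
\rho(j+1)=s/\bar u_1(j)+O(s^2).
\end{equation}
Here $w_0$ has a zero of order $m$ in $s$. Each small $w_0\neq0$ therefore comes from $m$ distinct values of $s$, and these exhaust the spectrum of $L(w_0)$. All these points are regular.

\begin{thm}\label{t:darb}
Every branch of $\Phi_s$ is a Poisson map for every $P_q$.
\end{thm}

\begin{proof}
We differentiate in $s$, in the spirit of the spectrality property of B\"acklund transformations \cite{KS}. Consider first the branch \eqref{small}. It fixes $w_a$ and $u_1$ and conjugates $r_a$ by $C(w_a)$. So $\Phi_s$ extends holomorphically to $s=0$, with $\Phi_0$ the identity.

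Let $s\neq0$ be small. Near $w_0$ write $L=G\diag(\lambda,L^\flat)G^{-1}$, with $G(w)$ holomorphic and $L^\flat$ a block of size $m-1$. The first column of $CG$ vanishes where $\lambda(w)=s$. Hence
\[
CG=G_s\diag(\lambda-s,1,\dots,1),
\]
where $G_s(w)$ is holomorphic in $(s,w)$. It is invertible, since $\det C$ has a simple zero. It follows that
\[
\Phi_s(L)=G_s\diag(\lambda,L^\flat)G_s^{-1},\qquad
(\partial_sC)C^{-1}=(\partial_sG_s)G_s^{-1}-\frac{G_s\diag(1,0,\dots,0)G_s^{-1}}{\lambda(w)-s}.
\]
Let $K'$ be the operator \eqref{K} for $\Phi_s(L)$. By these formulas $(\partial_sC)C^{-1}+K'$ has no poles in $\C^*$. Its two expansions contain only orders $\leq0$ and $\geq0$ respectively, so it is a periodic function. Consequently, on $\hat\cM$,
\[
\partial_s\Phi_s(L)=-[K',\Phi_s(L)] .
\]
By Lemma \ref{l:ham} this vector field is Hamiltonian for $P_q$ whenever $q(s)\neq0$. So $\Phi_s^*P_q$ does not depend on $s$, and letting $s\to0$ we find that it equals $P_q$.

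Now take invariant functions $f_1,f_2$ as in the proof of Theorem \ref{t:red}. The two sides of
\begin{equation}\label{id}
\{f_1\circ\Phi_s,f_2\circ\Phi_s\}_q=\{f_1,f_2\}_q\circ\Phi_s
\end{equation}
are holomorphic functions on the connected manifold $\cX$. They agree on an open subset, hence everywhere.
\end{proof}

\section{Tri-Hamiltonian representation}

Split the polygon into $V^{\rm ev}(j)=V_{2j}$ and $V^{\rm od}(j)=V_{2j+1}$. Then \eqref{rel} becomes
\begin{equation}\label{split}
A_0V^{\rm ev}+B_0V^{\rm od}=0,\qquad A_1V^{\rm od}+B_1V^{\rm ev}=0,
\end{equation}
where
\begin{align*}
A_0&=a_{2j}+c_{2j}\La, & B_0&=b_{2j}+d_{2j}\La,\\
A_1&=a_{2j+1}+c_{2j+1}\La, & B_1&=(b_{2j+1}+d_{2j+1}\La)\La .
\end{align*}
The determinants of $A_0,A_1,B_0,B_1$ each have one zero in $\C^*$, which is simple. These zeros are, in the same order,
\begin{equation}\label{w}
w_1=\prod_j\frac{-a_{2j}}{c_{2j}},\quad w_2=\prod_j\frac{-a_{2j+1}}{c_{2j+1}},\quad
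w_3=\prod_j\frac{-b_{2j}}{d_{2j}},\quad w_4=\prod_j\frac{-b_{2j+1}}{d_{2j+1}}.
\end{equation}
Let $\cP_n^\circ\subset\cP_n$ be the dense open set where they are distinct. There the Lax operator
\begin{equation}\label{L}
L=A_0^{-1}B_0A_1^{-1}B_1
\end{equation}
belongs to $\cR$. Rescaling the relations or the odd vectors does not change $L$, and rescaling the even vectors gives the action of $\cG$. We obtain a map $\pi:\cP_n^\circ\to\cM$.

\begin{lemma}\label{l:etale}
The map $\pi$ is a local biholomorphism.
\end{lemma}

\begin{proof}
Both spaces have dimension $4m$, so it suffices to prove local injectivity. The $w_a$ are the zeros and poles of $\det L$ in $\C^*$, so locally $L$ determines each of them.

The image of the residue of $L$ at $w_1$ is $\ker A_0(w_1)$. This determines $A_0$ up to left multiplication by a function. The left kernel of $(A_0L)(w_3)$ is that of $B_0(w_3)$, and it determines $B_0$ up to right multiplication. The residue of $B_0^{-1}A_0L=A_1^{-1}B_1$ at $w_2$ determines $A_1$ up to left multiplication, and then $B_1$ is known. These ambiguities rescale the relations and the odd vectors, so they do not change the polygon.
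\end{proof}

We pull the tensors $P_q$ back by $\pi$ and keep their names. They are rational on $\cP_n$ and regular on $\cP_n^\circ$.

\begin{thm}\label{t:tri}
Let $n\geq6$ be even. The Poisson tensors $P_1,P_2,P_3$ on $\cP_n$ are compatible, and they are invariant under $T$ and under the shift of labels. The tensor $P_2$ is the tensor $P$ of \eqref{OST}. For all $k\in\Z$,
\begin{equation}\label{len}
P_1d\hat O_k=P_2d\hat O_{k+1}=P_3d\hat O_{k+2},\qquad
P_3d\hat E_k=P_2d\hat E_{k+1}=P_1d\hat E_{k+2}.
\end{equation}
For every $q\neq0$, the monodromy invariants are in involution for $P_q$, their Hamiltonian vector fields span the same space as $X_1,\dots,X_{n-2}$ at each point of $\cP_n^\circ$, and $P_q$ has generic rank $2n-4$.
\end{thm}

\begin{proof}
Compatibility is contained in Theorem \ref{t:red}.

\emph{Invariance.} The image polygon has even vertices $A_0V^{\rm ev}=-B_0V^{\rm od}$ and odd vertices $A_1V^{\rm od}=-B_1V^{\rm ev}$. As in \cite{Iz}, choose operators $A_i',B_i'$ of the same shapes as $A_i,B_i$ with
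\[
A_0'B_0=B_0'A_1,\qquad A_1'B_1=B_1'A_0 .
\]
At each site, each of these is a system of three homogeneous linear equations in four unknowns. The image polygon satisfies \eqref{split} with the primed operators, so for a generic polygon its Lax operator is
\[
B_0A_1^{-1}B_1A_0^{-1}=A_0LA_0^{-1}.
\]
The shift $V_i\mapsto V_{i+1}$ replaces \eqref{L} by $A_1^{-1}B_1A_0^{-1}B_0$. So the shifted image polygon has the Lax operator $B_1LB_1^{-1}$. It is enough to show that these two conjugations are Poisson.

Each of $A_0$, $B_1$ is the product of a function, a power of $\La$ and an operator $C=1-\rho\La^{-1}$. Conjugation by the first two factors preserves \eqref{Pq}. For $B_1$, the point $w_4$ is a simple zero of $\det L$ and $\ker L(w_4)=\ker C(w_4)$. Conjugation by $C$ is therefore a branch of $\Phi_s$ at $s=0$, and Theorem \ref{t:darb} applies.

For $A_0$, the matrix $L^{-1}$ is regular at $w_1$, its determinant has a simple zero there, and its kernel is $\ker C(w_1)$. So the equation $L^{-1}\psi=t\psi$ defines $\rho$ as a holomorphic function of $(L,t)$ near $t=0$. For small $t\neq0$ this gives a branch of $\Phi_{1/t}$, and we let $t\to0$ in \eqref{id}.

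\emph{The second bracket.} Here we follow \cite{Iz}. Let $D=a+c\La$ and let $\delta_j$ be the indicator function of $j+m\Z$. The differentials of $a(j)$ and $c(j)$ are represented by $(0,-\delta_j)$ and $(\La^{-1}\delta_j,0)$. Formula \eqref{Skl} and its version with $-\tPi$ in place of $\Pi$ show that the operators $D$ form a Poisson subspace for $P_2$, and
\[
P_2\,da(j)=-\tfrac12a(j)(\delta_j-\delta_{j-1})c\La,\qquad
P_2\,dc(j)=\tfrac12c(j)(\delta_j-\delta_{j+1})a .
\]
The coefficients of $D\La$ have the same brackets. Put the tensor $P_2$ on $B_0,B_1$ and $-P_2$ on $A_0,A_1$, so that \eqref{L} is a Poisson map. The non-zero brackets are
\begin{align*}
\{\log a_i,\log c_i\}&=\{\log c_i,\log a_{i+2}\}=-\tfrac12,\\
\{\log b_i,\log d_i\}&=\{\log d_i,\log b_{i+2}\}=\tfrac12 .
\end{align*}
Substitute them in \eqref{corner}. In $\{\log x_i,\log y_k\}$ the contributions of $(a,c)$ and $(b,d)$ cancel, and the remaining brackets are \eqref{OST}.

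\emph{The recursion.} By \eqref{corner}, $\theta_s$ amounts to replacing $B_1$ by $s^{-1}B_1$. So, by \eqref{split}, the eigenvalues of the monodromy of $\theta_s(x,y)$ are, up to a common factor, the roots in $w$ of
\[
\det A_0(w)\det A_1(w)\det(L(w)-s).
\]
At $s=0$ this polynomial is $\det B_0\det B_1$. Hence for generic $s$ the roots avoid $w_1,w_2$.

The operator $L$ has only finitely many non-regular points $(\lambda(w),w)$. Indeed, by \eqref{small} the discriminant of $L(w)$ is not identically zero and no eigenvalue is constant. So for generic $s$ Lemma \ref{l:ham} applies to all three roots, and every function $H$ of their ratios satisfies $P_qdH=q(s)P_1dH$. By Proposition \ref{p:known} we may take $H=\sum_k\hat O_ks^k$ or $H=\sum_k\hat E_ks^{-k}$. Comparing powers of $s$ gives \eqref{len}.

For these two functions we now have $sP_qdH=q(s)P_2dH$ on $\cP_n^\circ$, for all $s\neq0$. This proves the assertions on the span and on involutivity. The differentials of the monodromy invariants generically span an isotropic space of dimension $n+2$, whose image under $P_q$ has dimension $n-2$. So the rank is at least $2(n-2)$ and the corank is at least $4$.
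\end{proof}

\section{A Poisson pencil on closed polygons}

\begin{thm}\label{t:closed}
Let $n\geq6$ be even and $q(1)=0$. Then $\cC_n\cap\cP_n^\circ$ is dense in $\cC_n$ and is a Poisson submanifold for $P_q$. Thus $P_2-P_1$ and $P_3-P_2$ define compatible $T$-invariant rational Poisson structures on $\cC_n$. For $n\geq8$, every non-zero member of this pencil has generic rank $2n-10$, and the monodromy invariants form a Liouville integrable system for it.
\end{thm}

\begin{proof}
Lift a closed polygon periodically and write $[i,j,k]=\det(V_i,V_j,V_k)$. In \eqref{rel} we may take
\begin{align*}
a_i&=[i+1,i+2,i+3], & b_i&=-[i,i+2,i+3],\\
c_i&=[i,i+1,i+3], & d_i&=-[i,i+1,i+2].
\end{align*}
For $n\geq6$ the $b_i$ and $c_i$ are $2n$ pairwise non-proportional irreducible polynomials, none proportional to an $a_k$ or a $d_k$. By \eqref{w}, the numbers $w_1,\dots,w_4,1$ are distinct for a generic closed polygon. In particular this polygon lies in $\cP_n^\circ$.

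When $1\neq w_1,w_2$, the kernel of the matrix $L(1)-1$ is the space of periodic solutions of \eqref{split}. It has dimension three exactly when $M=1$.

Write $q=\alpha(s-1)+\beta(s-1)^2$. Then
\[
QW=\tfrac12\alpha\big((L-1)W+W(L-1)\big)+\beta(L-1)W(L-1).
\]
By the first expression in \eqref{Pq}, along the Hamiltonian flow of any invariant function we have
\[
\frac{d}{dt}\big(L(1)-1\big)=U\big(L(1)-1\big)+\big(L(1)-1\big)U'
\]
with holomorphic matrices $U(t),U'(t)$. The rank of $L(1)-1$ is therefore constant. So all Hamiltonian vector fields are tangent to $\cC_n$ at its generic points, and by continuity along $\cC_n\cap\cP_n^\circ$.

Let $n\geq8$. By Proposition \ref{p:known}(3) and Theorem \ref{t:tri}, the differentials of the monodromy invariants on $\cC_n$ generically span an isotropic space of dimension $n-3$, whose image has dimension $n-5$. So the rank is at least $2n-10$ and the corank is at least $2$. Both bounds are equalities since $\dim\cC_n=2n-8$, and $n-3$ is the number of integrals required for Liouville integrability.
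\end{proof}

\section{Classification of the invariant bivectors}

Now $n$ may have either parity. Write $n=2\ell+\epsilon$ with $\epsilon\in\{1,2\}$. We assume that $n=5$ or $n\geq7$, that is, $\ell\geq\epsilon+1$.

The Newton polygon $N$ of \eqref{F} is the parallelogram with vertices $(0,0)$, $(0,1)$, $(n,2)$, $(n,3)$. Any polynomial with this Newton polygon takes the form \eqref{F} after rescaling $F$ and $w$. It is called \emph{non-degenerate} if neither it nor its truncations to the edges of $N$ have a singular zero in $(\C^*)^2$.

Let $S_k$ be the span of the monomials with exponents in $kN$, and $I\subset S_1$ the span of those with exponents in the interior of $N$. Put
\[
\bar S_k=S_k/(F\,S_{k-1}+sF_s\,S_{k-1}+wF_w\,S_{k-1}).
\]

\begin{prop}[\cite{B}; see also {\cite[\S\S3--4]{KM}}]\label{p:bat}
For non-degenerate $F$ the dimensions of the $\bar S_k$ do not depend on $F$. There are isomorphisms $H^{1,0}(\Gamma)\cong I$ and $H^{0,1}(\Gamma)\cong\bar S_2$ under which the derivative of the period map in the direction $\delta F\in S_1$ is the multiplication map $\delta F:I\to\bar S_2$.
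\end{prop}

We shall see that an invariant bivector gives a linear map $\gamma:I\to\bar S_1$ such that
\begin{equation}\label{cubic}
\gamma(u)\,v=\gamma(v)\,u\quad\text{in }\bar S_2,\qquad\text{for all } u,v\in I .
\end{equation}
The parity of $n$ enters through the solutions of this equation.

\begin{lemma}\label{l:alg}
For generic $F$ the following hold.

(1) No non-zero element of $\bar S_1$ annihilates $I$.

(2) The space of solutions of \eqref{cubic} has dimension at most $1$ for odd $n$, and at most $3$ for even $n$.

(3) Every solution $\gamma:I\to I$ of \eqref{cubic} is a scalar.
\end{lemma}

\begin{proof}
Each statement bounds the kernel of a map of vector bundles over the irreducible space of non-degenerate polynomials. So it suffices to prove them for one such polynomial. We take
\[
F=\tfrac12-w-s^nw^2+s^nw^3 .
\]
The span of $F,sF_s,wF_w$ gives the relations $1\equiv2w$ and $s^nw^2\equiv s^nw^3\equiv w$ in $S_1$. As equations these have no solution in $(\C^*)^2$, and the edge truncations are binomials. So $F$ is non-degenerate. All our spaces are graded by the exponent of $s$ modulo $n$.

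Put $e_i=s^iw$ for $0\leq i\leq n/2$ and $e_i=s^iw^2$ for $n/2<i<n$, and read the indices modulo $n$. These monomials, together with $e_m'=s^mw^2$ when $n$ is even, form a basis of $\bar S_1$. The space $I$ has the basis $e_j$, $j\in J=\{\pm1,\dots,\pm\ell\}$.

For $j\in J$, the part of $S_2$ of degree $j$ has as a basis the products of $e_j$ with the four vertex monomials. The relations in this degree are the products of $e_j$ with the three relations above. Hence $we_j\neq0$ in $\bar S_2$.

Using representatives in $[0,n)$, put $\chi(i,j)=1$ if $i\leq n/2$, $j\leq n/2$ and $i+j>n/2$, and put $\chi(i,j)=0$ otherwise. Multiplying monomials we find
\begin{equation}\label{mult}
e_ie_j=2^{\chi(i,j)}we_{i+j}\quad(j,\,i+j\in J),\qquad e'_me_j=we_{m+j}\quad(j\in J).
\end{equation}
So no $e_i$ annihilates $I$. For even $n$ and $1\leq j\leq\ell$ we also have
\begin{equation}\label{mid}
(\alpha e_m+\beta e_m')e_j=(2\alpha+\beta)we_{m+j},\qquad
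(\alpha e_m+\beta e_m')e_{-j}=(\alpha+\beta)we_{m-j}.
\end{equation}
This proves (1).

Now let $\gamma$ be a solution of \eqref{cubic} which is homogeneous of degree $k\in\Z/n$. Write $\gamma(e_i)=\gamma_ie_{i+k}$ when $i+k\neq n/2$. Call a pair $(i,j)$ \emph{admissible} if $i$, $j$, $i+j+k$ lie in $J$ and $i+k$, $j+k$ differ from $n/2$. For such a pair \eqref{mult} gives
\begin{equation}\label{star}
\gamma_i\,2^{\chi(i+k,j)}=\gamma_j\,2^{\chi(i,j+k)} .
\end{equation}

\emph{The case $k=0$.} Here $\gamma_i=\gamma_j$ whenever $i+j\in J$. In the resulting graph on $2\ell$ vertices, each vertex has at least $2\ell-1-\epsilon\geq\ell$ neighbours. The graph is connected, so $\gamma$ is a scalar.

\emph{The case $k=m$, $n$ even.} For $1\leq i,j\leq\ell$ with $i+j\neq m$, the pairs $(i,j)$ and $(i,m+j)$ are admissible. They give
\[
\gamma_i=\gamma_j,\qquad \gamma_i=2^{\chi(i,j)}\gamma_{m+j}.
\]
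As $\ell\geq3$, the first relation implies $\gamma_1=\dots=\gamma_\ell$. The second gives $\gamma_1=\gamma_{m+2}$ and $\gamma_\ell=2\gamma_{m+2}$. Hence $\gamma=0$.

\emph{The case $k\in J$.} Taking $i=-k$ in \eqref{star} we get
\[
\gamma_j=2^{-\chi(-k,j+k)}\gamma_{-k}\qquad(j\in J,\ j+k\neq n/2).
\]
If $\gamma_{-k}=0$, all these coefficients vanish. For even $n$ the remaining value $\gamma(e_{m-k})$ then annihilates every $e_j$, $j\in J$, with $j\neq m-k$, so it is zero by \eqref{mid}. Thus $\gamma$ is determined by $\gamma_{-k}$. In particular a non-zero solution takes the value $\gamma_{-k}e_0\notin I$, and (3) follows.

If $\gamma_{-k}\neq0$, then \eqref{star} becomes
\begin{equation}\label{star2}
\chi(i+k,j)-\chi(-k,i+k)=\chi(i,j+k)-\chi(-k,j+k).
\end{equation}
The following admissible pairs violate \eqref{star2}. In the first row $a$ is any integer with $\epsilon\leq a\leq\ell$ and $a\neq k$.
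\[
\begin{array}{c|c|c|c|c|c}
k & i & j & i+j+k & \text{left side} & \text{right side}\\ \hline
\epsilon\leq k\leq\ell & \ell & a-k & \ell+a & 0 & 1\\
-\ell<k\leq-\epsilon & -1 & \ell-k & \ell-1 & 0 & -1\\
k=-\ell & 1 & -\ell & 1+\epsilon & 0 & -1
\end{array}
\]
So non-zero solutions can occur only in the degrees $|k|<\epsilon$, and each such degree contributes at most one dimension. This proves (2).
\end{proof}

We identify $\cP_n$ birationally with the family of Proposition \ref{p:aci}, and we replace $\cB$ by a dense Zariski open subset whenever necessary. In particular the family is smooth and proper. The coefficients of $1$ and $w$ in \eqref{F} are fixed, and the others are local coordinates on $\cB$. So $T_b\cB=S_1/\langle F,wF_w\rangle$. The scaling $\theta_t$ takes $F(s,w)$ to $F(ts,w)$. Hence $Z$ projects to the vector $Z_b=sF_s$, and
\begin{equation}\label{TB}
T_b\cB/\C Z_b=\bar S_1 .
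\end{equation}

\begin{lemma}\label{l:reg}
Every $T$-invariant rational tensor field is regular on the whole family over some dense Zariski open subset of $\cB$.
\end{lemma}

\begin{proof}
We first show that the Jacobian is simple for very general $b$. Otherwise, by Baire's theorem, some non-zero proper subspace of $H^1(\Gamma,\mathbb{Q})$ is a Hodge substructure over a whole ball in $\cB$, and so is its orthogonal complement. This gives non-trivial splittings $I=I'\oplus I''$ and $\bar S_2=S'\oplus S''$. By Proposition \ref{p:bat} and \eqref{TB}, $\bar S_1I'\subset S'$ and $\bar S_1I''\subset S''$. Therefore $I'I''\subset S'\cap S''=0$. The projection of $I$ onto $I'$ then solves \eqref{cubic}, contrary to Lemma \ref{l:alg}(3).

Next, $T$ has infinite order. Indeed, the points $x_i=x$, $y_i=y$ are fixed by \eqref{T}. Let $\zeta$ be a primitive $n$-th root of unity. On the plane of variations $(\delta x_i,\delta y_i)$ proportional to $\zeta^i$, the differential of $T$ has trace
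\[
1+\zeta+(1-\zeta)(\zeta-\zeta^{-1})\frac{xy}{1-xy},
\]
which is an unbounded function of $(x,y)$.

So on a very general fibre $T^2$ is a translation of infinite order of a simple abelian variety, and all its orbits are Zariski dense. The polar divisor of an invariant tensor meets such a fibre in a proper closed invariant subset, which must be empty. By properness its image in $\cB$ is a proper closed subset.
\end{proof}

\begin{thm}\label{t:class}
Let $n=5$ or $n\geq7$. Every $T$-invariant rational bivector $W$ on $\cP_n$ has a unique expression
\begin{align*}
W&=fP+W_0 &&\text{if $n$ is odd},\\
W&=f_1P_1+f_2P_2+f_3P_3+W_0 &&\text{if $n$ is even},
\end{align*}
where the coefficients are first integrals and $W_0$ is trivial.
\end{thm}

\begin{proof}
By Lemma \ref{l:reg}, the tensors $W$, $P$, $Z$, $X_i$ and, for even $n$, $P_1$, $P_3$ are regular over $\cB$. Over a small ball the family is the quotient of $\C^{2\ell}$, with coordinates $z_i$, by the lattice $\Z^{2\ell}+\tau(b)\Z^{2\ell}$. Here $\tau$ is the period matrix of normalized differentials $\omega_i$ on $\Gamma$. Write $\{\,,\}$ for the bracket of the lift of $W$. We do not assume the Jacobi identity.

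We use the following remark. Suppose that an entire function of $z$ is $\Z^{2\ell}$-periodic and changes by constants under the translations by the columns of $\tau$. Its derivatives are then lattice periodic, hence constant, and so the function itself is constant.

Let $\phi,\phi'$ be functions on the ball. The bracket $\{\phi,\phi'\}$ is lattice periodic, hence independent of $z$. Under translation by the $k$-th column of $\tau$, the bracket $\{z_i,\phi\}$ changes by $\{\tau_{ik},\phi\}$. By the remark, $\{z_i,\phi\}$ is independent of $z$ and $\{\tau_{ik},\phi\}=0$. So the projection of $W$ to $\cB$ has its image in $\ker d\tau$. This kernel is the line $\C Z_b$, by Proposition \ref{p:bat} and Lemma \ref{l:alg}(1). A bivector of rank at most one is zero, so $\{\phi,\phi'\}=0$.

Under the same translation $\{z_i,z_j\}$ therefore changes by $\{z_i,\tau_{jk}\}-\{z_j,\tau_{ik}\}$. The remark gives
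\[
\{z_i,\tau_{jk}\}=\{z_j,\tau_{ik}\},
\]
which is the cubic condition of \cite{DM}. Define $\gamma_W:I\to\bar S_1$ by sending $\omega_i$ to the class of the vector $\{z_i,\cdot\}\in T_b\cB$ in \eqref{TB}. By Proposition \ref{p:bat}, the cubic condition says that $\gamma_W$ solves \eqref{cubic}. The map $\gamma_W$ vanishes exactly when there is a vector field $Y$ along the fibre such that
\begin{equation}\label{Y}
W\,d\phi=Z(\phi)\,Y\qquad\text{for all functions $\phi$ on $\cB$}.
\end{equation}
In particular it vanishes for trivial bivectors.

The vectors $P\,d\phi$ span a space of dimension $2\ell>1$, so $\gamma_P\neq0$. For even $n$ the same holds for every $P_q$ with $q\neq0$, by Theorem \ref{t:tri}, so $\gamma_{P_1},\gamma_{P_2},\gamma_{P_3}$ are independent. By Lemma \ref{l:alg}(2), in each case we have a basis of the solutions of \eqref{cubic}. Hence there is a unique multiple of $P$ (for odd $n$), or combination of the $P_k$ (for even $n$), whose subtraction from $W$ leaves a bivector $W_0$ with $\gamma_{W_0}=0$. Its coefficients are functions on $\cB$. They are rational, because they are the unique solution of a linear system with rational coefficients.

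Let $Y$ be the vertical rational vector field given by \eqref{Y} for $W_0$. The bivector $W_0-Y\wedge Z$ kills the differentials of all functions on $\cB$. The $X_i$ form a translation invariant frame on each generic fibre. So $Y$ is a combination of the $X_i$, and $W_0-Y\wedge Z$ is a combination of the $X_i\wedge X_j$. All the coefficients are unique, and all the tensors involved are $T$-invariant. The coefficients are therefore first integrals.
\end{proof}

\begin{cor}\label{c:odd}
Let $n\geq5$ be odd and let $W$ be a $T$-invariant rational Poisson tensor on $\cP_n$. There are a first integral $f$ and a vector field $Y$ such that
\[
W\,dH=f\,P\,dH+Z(H)\,Y
\]
for every function $H$ of the monodromy invariants. Consequently, if such functions form a chain $P\,dH_{k+1}=W\,dH_k$ starting from a Casimir $H_0$ of $P$, then every $P\,dH_k$ is proportional to $Y$.
\end{cor}

\begin{proof}
The formula follows from Theorem \ref{t:class}, since $X_i(H)=0$. The last assertion follows from it by induction on $k$.
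\end{proof}

Thus for odd $n$ all such chains together give at most one of the $n-1$ independent flows. For even $n$ and $W=P_1$, the two chains \eqref{len} starting from the Casimirs $\hat O_0$ and $\hat E_m$ give all $n-2$ flows.

\section{Conclusion}

The three brackets of the two-dimensional Toda $R$-matrix, reduced to rational operators, make the pentagram map tri-Hamiltonian on twisted $n$-gons and bi-Hamiltonian on closed $n$-gons for even $n\geq6$. For $n\geq5$, a non-trivial second invariant rational bracket on $\cP_n$ exists if and only if $n$ is even.

Some questions remain. Theorem \ref{t:class} does not cover $n=4,6$. It also does not decide whether $\cC_n$ carries an invariant symplectic form for odd $n$, since such a form need not come from $\cP_n$. Finally, Sections 4 and 5 make no use of the fact that $L$ has only two poles. We therefore expect a similar construction for the pentagram maps on corrugated $n$-gons in $\mathbb{P}^d$ \cite{GSTV} when $d$ divides $n$.

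\end{document}
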